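\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Flows of Singular ODE's in Infinite Dimensions]{The Sharp Threshold for Flows of Singular ODE's with Fractional Noise in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when fractional noise turns a singular ODE on an infinite-dimensional Gaussian space into a flow. The drift is bounded, takes values in the Cameron--Martin space, and is $\alpha$-H\"older along it; for $\alpha=0$ it is merely measurable. No compactness, dissipation or decay of its components is assumed. If $\alpha+\frac1{2H}>k+1$, where $H$ is the Hurst parameter, we prove that the equation generates a flow of $C^k$-diffeomorphisms. A superposition of noises with $H\searrow0$ gives a $C^\infty$-flow for every bounded measurable drift. Counterexamples show that the threshold is sharp for every $k\ge1$. For bounded measurable drifts, uniqueness from all initial points at once holds for $H<\frac14$ and fails for $H>\frac14$, although uniqueness from each fixed point holds for all $H<\frac12$. With Brownian noise, no H\"older exponent below one guarantees a flow.
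\end{abstract}

\maketitle

\section{Introduction}

Let $E=\R^{\N}$. The subject of this paper is the infinite system of ordinary differential equations
\begin{equation}\label{ODE}
\frac{d}{dt}X_t=b(t,X_t),\qquad X_0=x,\qquad 0\le t\le1,
\end{equation}
where $b:[0,1]\times E\to\ell^2$ is bounded and Borel. In suitable coordinates, this is the form of an ODE on an abstract Wiener space whose vector field takes values in the Cameron--Martin space. Such equations were studied under Sobolev assumptions on $b$ by Cruzeiro \cite{Cr} and by Ambrosio and Figalli \cite{AF}. Without regularity, both existence and uniqueness fail.

We perturb \eqref{ODE} by a noise $\B$ acting on all coordinates,
\begin{equation}\label{SDE}
X_t=x+\int_0^tb(s,X_s)\,ds+\B_t,
\end{equation}
and ask for a \emph{flow}. That is, for almost every path of the noise, \eqref{SDE} should have exactly one solution for \emph{every} $x\in\ell^2$, and this solution should depend regularly on $x$. Our first choice for $\B$ is a cylindrical fractional Brownian motion $B^H$, whose coordinates are independent fractional Brownian motions with Hurst parameter $H$. Our second choice is the cylindrical version of the noise of Amine, Ba\~nos and Proske \cite{ABP},
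\begin{equation}\label{sum}
\B_t=\sum_{j\ge1}\lambda_jB^{H_j}_t,\qquad H_j\searrow0,\quad\lambda_j\ne0,
\end{equation}
with independent summands.

Let $\C^\alpha$, $0\le\alpha<1$, denote the bounded Borel drifts that are $\alpha$-H\"older in the directions of $\ell^2$. Thus $\C^0$ consists of all bounded Borel drifts. We prove the following.

\begin{itemize}
\item If $\B=B^H$, $b\in\C^\alpha$ and
\begin{equation}\label{threshold}
\alpha+\frac1{2H}>k+1
\end{equation}
for an integer $k\ge1$, then \eqref{SDE} generates a flow of $C^k$-diffeomorphisms (Theorem \ref{thm:flow}). The noise \eqref{sum} gives a $C^\infty$-flow for every bounded Borel drift (Corollary \ref{cor:smooth}).
\item If $\alpha+\frac1{2H}<k+1$, there is a drift in $\C^\alpha$ whose flow is not $k$ times differentiable. If $\alpha+\frac1{2H}<2$, there is one for which, almost surely, some initial point has two solutions (Theorem \ref{thm:counter}).
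\item If $H<\frac12$ and the initial point is \emph{fixed}, then for every bounded Borel drift there is almost surely exactly one solution, and it is adapted (Theorem \ref{thm:fixed}).
\end{itemize}

In $\R^d$ the picture is different. After the work of Zvonkin and Veretennikov \cite{Zv,Ve}, Davie \cite{Da} proved uniqueness for almost every Brownian path when $b$ is bounded and measurable. Shaposhnikov \cite{Sh} gave a proof based on flows, and Flandoli, Gubinelli and Priola \cite{FGP} constructed flows of diffeomorphisms for H\"older drifts. For fractional noise, the condition
\[
\alpha+\frac1{2H}>1
\]
gives uniqueness for almost every path, by Catellier and Gubinelli \cite{CG}. It also gives a differentiable flow, by Galeati and Gerencs\'er \cite{GGe}. See \cite{HR} for its sharpness and \cite{BLM} for recent results on integrable drifts. Smooth flows were obtained in \cite{ABP}, and then in \cite{HP,GGu}.

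Comparison with \eqref{threshold} shows that in infinite dimensions the existence of a flow costs exactly one more derivative. For Brownian noise this uses up the whole regularizing effect. In particular, the flow theorem of \cite{FGP} has no analogue for \eqref{SDE}.

Most earlier results in infinite dimensions concern equations with an additional dissipative linear term, which provides compactness. Pathwise uniqueness was proved for H\"older drifts in \cite{DF,ABOS,ABGS}, and for bounded measurable drifts and almost every initial point in \cite{DFPR}. Wresch \cite{Wr} extended Davie's theorem to drifts whose components decay doubly exponentially. Butkovsky and Mytnik \cite{BM} constructed a flow for the one-dimensional heat equation with a local nonlinearity. Regularization by infinite-dimensional fractional noise is proposed as a direction for research in the introduction of \cite{ABGS}.

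The closest earlier work is that of Ba\~nos, Bauer, Meyer-Brandis and Proske \cite{BBMP}, which also has no linear term. It constructs a unique strong solution from a fixed initial point. The noise there has Hurst parameters decreasing along the coordinates, and the components of the drift satisfy summability and integrability conditions. Theorem \ref{thm:flow} allows such coordinate-dependent Hurst parameters, needs only the bound on $b$ in $\ell^2$, and yields a flow. We know of no earlier result on differentiable flows for general measurable drifts in infinite dimensions.

\medskip

The finite-dimensional proofs estimate the averaging operator $h\mapsto\int b(s,\B_s+h)\,ds$ at finitely many points and then apply chaining or a Sobolev embedding. Neither tool is available on a ball of $\ell^2$. We use three ingredients instead.

\textbf{1.} \emph{Superposition of noises.} The idea of \cite{ABP} is to build the noise from independent summands and to let one suitably chosen summand carry each estimate, with the derivatives of $b$ transferred to a Gaussian density. We use this for \eqref{sum}, and we use it again inside a single fractional Brownian motion. We write the latter as a sum of independent layers with finite ranges of dependence, as in the decompositions of \cite{BGM}. Each layer averages the drift at one scale, with dimension-free constants.

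\textbf{2.} \emph{Entropy in place of chaining.} The contribution of a layer is already smoothed at some scale $\eps$. We represent this smoothing by an auxiliary Gaussian process and absorb the shift $h$ into it, at an entropy cost of order $\|h\|^2/\eps^2$. This gives a bound for all $h$ at once, and the square root of the cost is the lost derivative. The device is known in statistics as the PAC-Bayesian inequality; see \cite{CaG,Zh}.

\textbf{3.} \emph{Storing the noise in the initial point.} The counterexamples assign a separate coordinate to each short time interval. A small change of the initial point in that coordinate then biases the average over that interval. We combine this with a cascade of shears accumulating at time zero, a standard way of producing non-uniqueness (compare \cite{HR}).

We do not decide the case of equality in \eqref{threshold}, nor the case $H=\frac12$ of Theorem \ref{thm:fixed}.

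Section \ref{sec:frame} fixes the setting. The estimates for the averaging operator are proved in Section \ref{sec:aver}. Section \ref{sec:fixed} treats a fixed initial point, Section \ref{sec:flow} constructs the flows, and Section \ref{sec:counter} contains the counterexamples. Two Gaussian lemmas are proved in the Appendix.

\subsection{Notation}
The space $E$ carries the product topology, and $\mu$ is the product of standard Gaussian measures on $E$. We write $|\cdot|$ for the norm of $\ell^2$ and $e_i$ for its unit vectors. For $\gamma\in(0,1)$, $\X^\gamma$ is the space of $\gamma$-H\"older paths $h:[0,1]\to\ell^2$, with norm $\|h\|_\gamma=|h_0|+[h]_\gamma$. We put $h_{s,t}=h_t-h_s$. Derivatives are Fr\'echet derivatives and are measured in the operator norm. Constants $C$ may change from line to line. ``Almost surely'' means on a set containing an event of probability one.

\section{Framework and Preliminaries}\label{sec:frame}

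\subsection{Drifts and Solutions}
For $\alpha\in[0,1)$, $\C^\alpha$ is the space of Borel maps $f:[0,1]\times E\to\ell^2$ such that
\[
\|f\|_{\C^\alpha}=\sup_{t,x}|f(t,x)|+\sup_{t,x}\ \sup_{z\in\ell^2\setminus\{0\}}\frac{|f(t,x+z)-f(t,x)|}{|z|^\alpha}<\infty .
\]
Throughout, $M=\sup|b|$. Given a continuous path $\B:[0,1]\to E$, a \emph{solution through} $(s,x)\in[0,1]\times\ell^2$ is a continuous path $\psi:[0,1]\to\ell^2$ with
\begin{equation}\label{RODE}
\psi_t=x+\int_s^tb(r,\B_r+\psi_r)\,dr,\qquad 0\le t\le1 .
\end{equation}
Every solution is $M$-Lipschitz. The solutions of \eqref{SDE} are the paths $X=\B+\psi$ with $s=0$. No adaptedness is required. Replacing $b$ by $b(\cdot,x_0+\cdot)$ covers initial points in any fixed coset $x_0+\ell^2$.

\begin{rem}
Let $\mathcal H$ be a separable Hilbert space and $Q$ a positive injective trace class operator with eigenpairs $(q_i,v_i)$. The coordinates $q_i^{-1/2}\langle x,v_i\rangle$ identify $\mathcal H$ with a Borel subset of $E$, and $Q^{1/2}\mathcal H$ with $\ell^2$. Our results therefore apply to
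\[
dX_t=Q^{1/2}F(t,X_t)\,dt+Q^{1/2}d\B_t,\qquad X_0\in x_0+Q^{1/2}\mathcal H,
\]
for every bounded Borel $F:[0,1]\times\mathcal H\to\mathcal H$. Remark \ref{rem:necessary} explains why the drift and the initial points have to be restricted in this way.
\end{rem}

\subsection{Gaussian Smoothing}
For bounded Borel $f$ and $u\ge0$, put
\[
P_uf(t,x)=\int_Ef(t,x+\sqrt u\,g)\,\mu(dg).
\]
Then $P_uP_v=P_{u+v}$. The next two lemmas are proved in Appendix \ref{app}.

\begin{lem}\label{lem:gauss}
Let $\Phi:E\to\ell^2$ and $\phi:E\to[0,\infty)$ be bounded and Borel.

\emph{(a)} The map $\Psi(z)=\int\Phi(g+z)\mu(dg)$ is smooth on $\ell^2$, and
\[
\|D^j\Psi(z)\|\le\sqrt{j!}\,\Big(\int|\Phi(g+z)|^2\mu(dg)\Big)^{1/2},\qquad j\ge0 .
\]

\emph{(b)} For every $z\in\ell^2$,
\begin{align}
\int\phi(g+z)\mu(dg)&\le e^{|z|^2/2}\Big(\int\phi^2d\mu\Big)^{1/2},\label{CS}\\
\int\phi(g+z)\mu(dg)&\le\frac{|z|^2}2+\log\int e^\phi d\mu .\label{entropy}
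\end{align}

\emph{(c)} If $f\in\C^\alpha$, $u>0$ and $z\in\ell^2$, then
\[
|P_uf(t,x+z)-P_uf(t,x)|\le\|f\|_{\C^\alpha}u^{(\alpha-1)/2}|z| .
\]
\end{lem}

\begin{lem}\label{lem:aux}
Let $\gamma\in(\frac12,1)$. There are a Borel map $N:E\to C([0,1];E)$, a continuous function $\nu:[0,1]\to[0,1]$, and a bounded linear map $h\mapsto\hat h$ from $\X^\gamma$ to $\ell^2$ with the following properties. Under $\mu$, $N_t(g)$ has the law of $\sqrt{\nu(t)}\,g$. For every $h\in\X^\gamma$,
\[
N(g+\hat h)=N(g)+h\qquad\text{for $\mu$-a.e. }g .
\]
\end{lem}

We also use Gaussian concentration \cite[Section 4.5]{Bo}. Let $Y$ be a centered Gaussian element of a separable Fr\'echet space, with Cameron--Martin space $\mathcal K$. If $F$ is bounded and Borel and $|F(w+y)-F(w)|\le L|y|_{\mathcal K}$ for all $w$ and all $y\in\mathcal K$, then
\begin{equation}\label{conc}
\PP\big(F(Y)>\EE F(Y)+Lr\big)\le e^{-r^2/2},\qquad r>0 .
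\end{equation}

\subsection{Fractional Noise}\label{ssec:noise}
Let $H\in(0,\frac12)$. We say that $\B$ \emph{has a component of index $H$} if
\[
\B=\lambda B+Z,\qquad\lambda\ne0,
\]
where the coordinates of $B$ are independent standard fractional Brownian motions with Hurst parameters $H_i\le H$, and $Z$ is a continuous $E$-valued process independent of $B$. Dividing the equation by $\lambda$, we may always assume $\lambda=1$.

In \eqref{sum} we assume, as in \cite{ABP}, that $\sum_j|\lambda_j|\,\EE\sup_{t\le1}|\beta^{H_j}_t|<\infty$, where $\beta^{H_j}$ is a scalar fractional Brownian motion. Each coordinate of the series then converges uniformly, and the sum has a component of every index $H\in(0,\frac12)$.

We need Girsanov's theorem for $B=B^H$ with $H<\frac12$. Coordinatewise, $B_t=\int_0^tK_H(t,s)dW_s$, where $W$ is a cylindrical Wiener process generating the same filtration. If $v$ is bounded, adapted and $\ell^2$-valued, then $\int_0^tv_sds=\int_0^tK_H(t,s)\eta_sds$ with
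\[
\eta_s=c_Hs^{H-\frac12}\int_0^s(s-r)^{-\frac12-H}r^{\frac12-H}v_r\,dr ;
\]
see \cite{NO}. The process $\eta$ is adapted and bounded in $\ell^2$, so Novikov's condition holds. Hence $B-\int_0^\cdot v_sds$ has the law of $B^H$ under an equivalent probability measure.

\section{Layers of the Noise and the Averaging Operator}\label{sec:aver}

In this section $\B$ has a component of index $H<\frac12$, with $\lambda=1$. Set
\[
\tau_n=2^{-n},\qquad u_n=\big(\tfrac12-H\big)\tau_n^{2H},\qquad n\ge0 .
\]

\begin{lem}\label{lem:layers}
On an extension of the probability space there are continuous $E$-valued processes $U^n$, $n\ge0$, with the following properties, where $Y^n=U^{n+1}-U^n$.
\begin{enumerate}
\item[(a)] The coordinates of $Y^n$ are independent, centered, stationary Gaussian processes with variance $u_n-u_{n+1}$. Their covariance functions vanish outside $(-\tau_n,\tau_n)$.
\item[(b)] The restriction of $Y^n$ to $[\tau_n,1]$ is independent of $U^n$.
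\item[(c)] For $t\ge\tau_n$, the vector $\B_t-U^n_t$ is independent of $U^n$, and its coordinates are independent $\mathcal N(0,u_n)$ variables.
\item[(d)] Almost surely, $U^n_t\to\B_t$ in $E$ for a.e.\ $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\rho_i(d\tau)=H_i(1-2H_i)\tau^{2H_i-2}d\tau$. Direct integration gives
\begin{equation}\label{mixture}
|t|^{2H_i}=2\int_0^\infty\min(\tau,|t|)\,\rho_i(d\tau).
\end{equation}
Define $\tau^i_n$ by
\[
\int_0^{\tau_n^i}\tau\,\rho_i(d\tau)=\big(\tfrac12-H_i\big)(\tau_n^i)^{2H_i}=u_n .
\]
Since $H_i\le H$, we have $\tau^i_n\le\tau_n$.

The function $(\tau-|t|)_+$ is the autocorrelation of $1_{[0,\tau]}$. It is thus a stationary covariance, with increment variance $2\min(\tau,|t|)$. Let the $i$-th coordinate of $Y^n$ have covariance
\[
\int_{\tau_{n+1}^i}^{\tau_n^i}(\tau-|t|)_+\,\rho_i(d\tau).
\]
Let the $i$-th coordinate of $w$ be centered Gaussian, with $w_0=0$ and increment variance $2\int_{\tau_0^i}^\infty\min(\tau,|t|)\rho_i(d\tau)$. Take all these scalar processes independent of each other and of $Z$, and put $V^n=\sum_{l\ge n}Y^l$. All of them have continuous versions by Kolmogorov's criterion.

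By \eqref{mixture}, $w+V^0-V^0_0$ has the law of $B$. By the transfer theorem \cite[Theorem 6.10]{Ka}, we may realize the construction on $\Omega\times[0,1]$ in such a way that $B=w+V^0-V^0_0$. Now put
\[
U^n=\B-V^n=Z+w-\sum_{l\ge0}Y^l_0+\sum_{l<n}Y^l .
\]
Property (a) is clear. For $l\ge n$, the process $U^n$ involves $Y^l$ only through $Y^l_0$, which is independent of the restriction of $Y^l$ to $[\tau_n,1]$. This gives (b) and (c). Finally, $\sum_nu_n<\infty$, so $V^n_t\to0$ almost surely for each $t$. Fubini's theorem gives (d).
\end{proof}

The conclusions below that concern only the path $\B$ pass from $\Omega\times[0,1]$ to $\Omega$ by Fubini's theorem.

Fix $\gamma\in(\frac12,1)$. For bounded Borel $f$ and $h\in\X^\gamma$, define the averaging operator and its approximations by
\begin{align*}
Tf(h)_t&=\int_0^tf(r,\B_r+h_r)\,dr,\\
T_nf(h)_t&=\int_0^t1_{\{r\ge\tau_n\}}P_{u_n}f(r,U^n_r+h_r)\,dr .
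\end{align*}
Then $T_0f=0$. We write $\Theta_nf=T_{n+1}f-T_nf$ for the contribution of the $n$-th layer.

\begin{prop}\label{prop:layer}
Let $\|f\|_{\C^\alpha}\le1$. There is a random variable $\Xi_f\ge1$, with $\EE e^{\Xi_f}$ bounded by an absolute constant, such that the following holds almost surely. For all $n,j\ge0$, $h\in\X^\gamma$ and $s<t$,
\begin{align}
\|D^j\Theta_nf(h)_{s,t}\|&\le C\tau_n^{-jH}(t-s),\label{trivial}\\
\|D^j\Theta_nf(h)_{s,t}\|&\le C\tau_n^{-jH}\sqrt{\tau_n(t-s)}\,\Big(1+\tau_n^{\alpha H}\big(\tau_n^{-H}\|h\|_\gamma+\sqrt{\Xi_f+n}\,\big)\Big).\label{main}
\end{align}
The derivatives are taken with respect to $h\in\X^\gamma$, and $C$ depends only on $j$, $H$ and $\gamma$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:gauss}(a), the $j$-th derivative of $z\mapsto P_uf(r,x+z)$ is bounded by $\sqrt{j!}\,u^{-j/2}$. This gives \eqref{trivial}.

Let $\mathcal J_n$ be the family of intervals with endpoints in $\tau_n\mathbb Z\cap[\tau_n,1]$. It has at most $4^n$ members. Any interval $[s,t]$ splits into at most one member of $\mathcal J_n$ and at most three intervals of length at most $\min(\tau_n,t-s)$. On the latter, \eqref{trivial} implies \eqref{main}. So it suffices to consider $J=[s,t]\in\mathcal J_n$.

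\emph{Step 1: representation.} Put $\eps=\sqrt{u_{n+1}/2}$, and take $N$ and $\nu$ from Lemma \ref{lem:aux}. For $g\in E$ let $\Phi_J(g)=\int_J\xi_r(g)\,dr$, where
\[
\xi_r(g)=P_{u_{n+1}-\eps^2\nu(r)}f\big(r,U^n_r+Y^n_r+\eps N_r(g)\big)-P_{u_n-\eps^2\nu(r)}f\big(r,U^n_r+\eps N_r(g)\big).
\]
By Lemma \ref{lem:aux} and the semigroup property, for every $\omega$ and every $h\in\X^\gamma$,
\begin{equation}\label{repr}
\Theta_nf(h)_{s,t}=\int\Phi_J\big(g+\hat h/\eps\big)\,\mu(dg).
\end{equation}

\emph{Step 2: concentration for fixed $g$.} Fix $g$ and condition on $U^n$. By Lemma \ref{lem:layers}(b), this does not change the law of $Y^n$ on $[\tau_n,1]$. Each $\xi_r(g)$ is then a function of $Y^n_r$ that is bounded by $2$. It is centered, because $Y^n_r$ has variance $u_n-u_{n+1}$. The variables $\xi_r(g)$ and $\xi_{r'}(g)$ are independent when $|r-r'|\ge\tau_n$. With $\sigma=\sqrt{\tau_n(t-s)}$, we obtain
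\[
\EE\big[|\Phi_J(g)|^2\,\big|\,U^n\big]\le8\sigma^2 .
\]

Let $\mathcal K$ be the Cameron--Martin space of $Y^n$ on $[\tau_n,1]$. The covariance function of each coordinate has $L^1$-norm at most $2\tau_nu_n$. This also bounds the norm of the covariance operator on $L^2([\tau_n,1];\ell^2)$. Hence
\[
\int_{\tau_n}^1|y_r|^2dr\le2\tau_nu_n|y|_{\mathcal K}^2,\qquad y\in\mathcal K .
\]
Since $u_{n+1}-\eps^2\nu(r)\ge\eps^2$, Lemma \ref{lem:gauss}(c) shows that replacing $Y^n$ by $Y^n+y$ changes $\Phi_J(g)$ by at most
\[
\eps^{\alpha-1}\int_J|y_r|\,dr\le L\sigma|y|_{\mathcal K},\qquad L=C\tau_n^{\alpha H}.
\]
Define
\[
\phi_J(g)=\frac1{4L^2}\Big(\frac{|\Phi_J(g)|}{\sigma}-3\Big)_+^2 .
\]
By \eqref{conc}, for every $g$,
\[
\EE e^{\phi_J(g)}\le1+\int_0^\infty\frac r2\,e^{r^2/4}e^{-r^2/2}dr=2 .
\]

\emph{Step 3: all shifts at once.} Define $\Xi_f$ by
\[
e^{\Xi_f}=e+\sum_{n\ge0}e^{-2n}\sum_{J\in\mathcal J_n}\int e^{\phi_J}d\mu .
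\]
Since $4<e^2$, its expectation is bounded by an absolute constant. For each $\omega$ with $\Xi_f<\infty$, inequality \eqref{entropy} gives
\[
\int\phi_J(g+z)\,\mu(dg)\le\frac{|z|^2}2+\Xi_f+2n\qquad\text{for all }z\in\ell^2 .
\]
As $|\Phi_J|\le\sigma(3+2L\sqrt{\phi_J})$, it follows that
\[
\Big(\int|\Phi_J(g+z)|^2\mu(dg)\Big)^{1/2}\le C\sigma\Big(1+\tau_n^{\alpha H}\big(|z|+\sqrt{\Xi_f+n}\,\big)\Big).
\]
Now apply Lemma \ref{lem:gauss}(a) to \eqref{repr}. The linear map $h\mapsto\hat h/\eps$ has norm at most $C\tau_n^{-H}$, and \eqref{main} follows.
\end{proof}

Since $f$ may be discontinuous and $h$ may depend on $\omega$, the convergence of $T_nf(h)$ to $Tf(h)$ needs a proof. The use of small open sets in the next argument follows Davie \cite{Da}.

\begin{prop}\label{prop:ident}
Let $f\in\C^0$. Almost surely, $T_nf(h)\to Tf(h)$ uniformly on $[0,1]$ for every $h\in\X^\gamma$.
\end{prop}

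\begin{proof}
Let $\mathfrak m$ be the law of $(t,\B_t)$ under $dt\otimes\PP$. By Lusin's theorem there are open sets $O_q\subset[0,1]\times E$ such that the restriction of $f$ to $O_q^c$ is continuous and
\[
\mathfrak m(O_q)\le4^{-q}e^{-q^2/u_q}.
\]
By \eqref{CS} and the Cauchy--Schwarz inequality,
\[
\sup_{\|h\|_\gamma\le q}T_q1_{O_q}(h)_1\le e^{q^2/(2u_q)}\big(T_q1_{O_q}(0)_1\big)^{1/2}.
\]
By Lemma \ref{lem:layers}(c), $\EE\,T_q1_{O_q}(0)_1\le\mathfrak m(O_q)$. So the right-hand side has expectation at most $2^{-q}$, and it tends to zero almost surely.

Apply Proposition \ref{prop:layer}, with $\alpha=j=0$, to $f_q=\frac121_{O_q}e_1$. By the Borel--Cantelli lemma, almost surely $\Xi_{f_q}\le q$ for all large $q$. For such $q$ and all $h$,
\[
\sum_{n\ge q}|\Theta_n1_{O_q}(h)_1|\le C\sum_{n\ge q}\big(\tau_n^{\frac12-H}\|h\|_\gamma+\sqrt{n\tau_n}\,\big).
\]
Consequently, almost surely and for all $h$,
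\[
\eta_q(h):=\sup_{n\ge q}T_n1_{O_q}(h)_1\longrightarrow0\qquad(q\to\infty).
\]

Fix $\omega$ for which this and Lemma \ref{lem:layers}(d) hold, and fix $h$. For a.e.\ $r$ and every $g\in E$,
\[
a_n:=(r,U^n_r+h_r+\sqrt{u_n}\,g)\longrightarrow a:=(r,\B_r+h_r).
\]
Since $O_q$ is open, Fatou's lemma gives $T1_{O_q}(h)_1\le\eta_q(h)$. Moreover,
\[
|f(a_n)-f(a)|\le|f(a_n)-f(a)|\,1_{\{a_n,a\notin O_q\}}+2\sup|f|\,\big(1_{O_q}(a_n)+1_{O_q}(a)\big),
\]
and the first term on the right tends to zero. Integrating over $r\in[\tau_n,1]$ and over $g$, we find
\[
\limsup_{n\to\infty}\sup_t|T_nf(h)_t-Tf(h)_t|\le4\sup|f|\,\eta_q(h).
\]
Let $q\to\infty$.
\end{proof}

We can now sum over the layers.

\begin{thm}\label{thm:aver}
Let $\B$ have a component of index $H<\frac12$.

\emph{(i)} Let $b\in\C^\alpha$, and suppose that \eqref{threshold} holds for an integer $k\ge1$. There are $\frac12<\gamma<\gamma'<1$ such that, almost surely, $Tb:\X^\gamma\to\X^{\gamma'}$ is of class $C^k$, with derivatives up to order $k$ bounded on bounded sets.

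\emph{(ii)} Let $b\in\C^0$. There are $\frac12<\gamma<\gamma'<1$ such that, almost surely, there is $L<\infty$ with
\begin{equation}\label{calm}
[Tb(h)-Tb(0)]_{\gamma'}\le L\|h\|_\gamma\qquad\text{for all }h\in\X^\gamma .
\end{equation}
\end{thm}

\begin{proof}
By linearity we may assume that $b$ has norm at most one. Put $\theta=\frac12-(k+1-\alpha)H$ in case (i), and $\theta=\frac12-H$ in case (ii). In both cases $0<\theta<\frac12$. Take $\gamma'=\frac{1+\theta}2$ and any $\gamma\in(\frac12,\gamma')$. By Proposition \ref{prop:ident}, $Tb=\sum_n\Theta_nb$.

(i) By \eqref{trivial} and Taylor's formula, each $\Theta_nb$ is a smooth map from $\X^\gamma$ to $\X^{\gamma'}$. Let $j\le k$ and $\|h\|_\gamma\le R$. Since $kH<\frac12$, Proposition \ref{prop:layer} gives
\[
\|D^j\Theta_nb(h)_{s,t}\|\le C(\omega,R)\min\big\{\tau_n^{-1/2}(t-s),\ \tau_n^{\theta}(t-s)^{1/2}\big\}.
\]
The minimum is at most the geometric mean with weights $\theta$ and $1-\theta$, which equals
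\[
\tau_n^{\theta(\frac12-\theta)}(t-s)^{\gamma'} .
\]
So the series and its first $k$ derivatives converge in $\X^{\gamma'}$, uniformly on bounded sets.

(ii) We claim that
\[
|\Theta_nb(h)_{s,t}-\Theta_nb(0)_{s,t}|\le C\|h\|_\gamma\min\big\{\tau_n^{-H}(t-s),\ \tau_n^{\theta}\sqrt{\Xi_b+n}\,(t-s)^{1/2}\big\}.
\]
The first bound is \eqref{trivial} with $j=1$. For the second, suppose first that $\|h\|_\gamma\le\tau_n^H$, and use \eqref{main} with $j=1$ along the segment from $0$ to $h$. If $\|h\|_\gamma>\tau_n^H$, use \eqref{main} with $j=0$ at the two endpoints. The same geometric mean as in (i), summed over $n$, gives \eqref{calm}.
\end{proof}

\section{Construction of the Solution from a Fixed Point}\label{sec:fixed}

We proceed in two steps. First we show that the one-sided estimate \eqref{calm}, centered at one solution, excludes all other solutions. Then we use Girsanov's theorem to produce a solution at which this estimate holds, as in \cite{Da,CG}.

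Define the delayed approximations
\[
\psi^m_t=x+\int_0^tb\big(r,\B_r+\psi^m_{(r-1/m)_+}\big)\,dr,\qquad m\ge1 .
\]
They are constructed step by step, and $\psi^m_t$ is a Borel function of $(\B_r)_{r\le t}$.

\begin{lem}\label{lem:stab}
Fix a continuous path $\B$ and $0<\gamma<\gamma'<1$. Let $\psi$ be a solution through $(0,x)$ such that
\[
[Tb(\psi+h)-Tb(\psi)]_{\gamma'}\le L\|h\|_\gamma\qquad\text{whenever }\|h\|_\gamma\le2M .
\]
Then $\psi$ is the only solution through $(0,x)$, and $\psi^m\to\psi$ uniformly.
\end{lem}

\begin{proof}
Suppose that $\chi=x+Tb(\chi+v)$, where $v_0=0$ and $\chi+v$ is $M$-Lipschitz. Put $h=\chi+v-\psi$. Then $\|h_{\cdot\wedge t}\|_\gamma\le2M$ for all $t$, and on $[0,t]$ we have
\[
\chi-\psi=Tb(\psi+h_{\cdot\wedge t})-Tb(\psi).
\]
Let $d(t)$ be the $\gamma$-H\"older seminorm of $\chi-\psi$ on $[0,t]$. By assumption, the $\gamma'$-seminorm on $[0,t]$ is at most $L(d(t)+[v]_\gamma)$. Hence, for $\delta>0$,
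\[
d(t)\le d\big((t-\delta)_+\big)+\delta^{\gamma'-\gamma}L\big(d(t)+[v]_\gamma\big).
\]
Choose $\delta$ with $\delta^{\gamma'-\gamma}L\le\frac12$. Then $d(t)\le2d((t-\delta)_+)+[v]_\gamma$, and iteration gives $d(1)\le C[v]_\gamma$.

Taking $v=0$ proves uniqueness. For $\chi=\psi^m$ take $v=\psi^m_{(\cdot-1/m)_+}-\psi^m$, which satisfies $[v]_\gamma\le2Mm^{\gamma-1}$.
\end{proof}

\begin{thm}\label{thm:fixed}
Let $\B=B^H$ with $H<\frac12$. Let $b:[0,1]\times E\to\ell^2$ be bounded and Borel, and fix $x\in E$. Almost surely, \eqref{SDE} has exactly one solution. This solution is adapted to the completed filtration of $B^H$.
\end{thm}

\begin{proof}
We may assume $x=0$. Let $\PP$ be the law of $B^H$ on $\mathcal W=C([0,1];E)$. By Theorem \ref{thm:aver}(ii), there is a Borel set $\mathcal W_0$ of full measure such that \eqref{calm} holds for each noise path $w\in\mathcal W_0$. Put
\[
\Gamma(w)=w-\int_0^\cdot b(r,w_r)\,dr .
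\]
For the noise path $\Gamma(w)$, the function $\psi=w-\Gamma(w)$ is a solution through $(0,0)$. Since $\Gamma(w)+\psi+h=w+h$, the hypothesis of Lemma \ref{lem:stab} follows from \eqref{calm} for $w$. So the conclusions of that lemma hold for every noise path in $\Gamma(\mathcal W_0)$.

This set is analytic, hence $\PP$-measurable. By Section \ref{ssec:noise}, there is a measure $\mathbb Q$ equivalent to $\PP$ with $\mathbb Q\circ\Gamma^{-1}=\PP$. Therefore $\PP(\Gamma(\mathcal W_0))\ge\mathbb Q(\mathcal W_0)=1$. The solution is adapted because it is the limit of the $\psi^m$.
\end{proof}

\section{Differentiable Flows for Measurable Vector Fields}\label{sec:flow}

Under \eqref{threshold} the averaging operator is regular at every path, so we can treat all initial points together.

\begin{thm}\label{thm:flow}
Let $\alpha\in[0,1)$ and $b\in\C^\alpha$. Let $\B$ have a component of index $H$, and suppose that $\alpha+\frac1{2H}>k+1$ for an integer $k\ge1$. Then the following holds almost surely.

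For every $(s,x)\in[0,1]\times\ell^2$, equation \eqref{RODE} has exactly one solution $t\mapsto\varphi_{s,t}(x)$. Each $\varphi_{s,t}$ is a $C^k$-diffeomorphism of $\ell^2$, and
\[
\varphi_{t,r}\circ\varphi_{s,t}=\varphi_{s,r},\qquad s,t,r\in[0,1].
\]
For each $x$, the solution $X_t=\B_t+\varphi_{0,t}(x)$ of \eqref{SDE} is adapted to the completed filtration of $\B$.
\end{thm}

\begin{proof}
Fix $\omega$ for which Theorem \ref{thm:aver}(i) holds. Let $J\ni s$ be a closed subinterval of $[0,1]$, and let $\pi:[0,1]\to J$ be the nearest point projection. Put
\[
T^J(h)_t=Tb(h)_{\pi(t)}-Tb(h)_s .
\]
The linear map $v\mapsto v_{\pi(\cdot)}-v_s$ from $\X^{\gamma'}$ to $\X^\gamma$ has norm at most $2|J|^{\gamma'-\gamma}$. Also, $\|T^J(h)\|_\gamma\le2M$ for all $h$.

Given $R$, there is therefore $\delta=\delta(\omega,R)>0$ such that $\|DT^J(h)\|\le\frac12$ whenever $|J|\le\delta$ and $\|h\|_\gamma\le R+2M$. For $|x|<R$, the map
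\[
h\longmapsto x+T^J(h)
\]
sends $\X^\gamma$ into the open ball of radius $R+2M$, and it is a contraction on the closed ball. Its fixed points are exactly the solutions of \eqref{RODE} on $J$, extended by constants outside $J$. So there is exactly one solution on $J$. By the implicit function theorem it depends on $x$ in a $C^k$ manner.

Every solution satisfies $|\psi_t|\le|x|+M$. Hence, for $x$ in a bounded set, a fixed finite number of such steps covers $[0,1]$, both forwards and backwards from $s$. This gives existence, uniqueness and $\varphi_{s,t}\in C^k$. The composition rule follows from uniqueness, and it shows that $\varphi_{t,s}$ is the inverse of $\varphi_{s,t}$.

Finally, $Tb$ is Lipschitz on bounded sets. So Lemma \ref{lem:stab} applies, and $\varphi_{0,\cdot}(x)$ is the limit of the adapted processes $\psi^m$.
\end{proof}

\begin{cor}\label{cor:smooth}
Let $\B$ be the noise \eqref{sum}, and let $b:[0,1]\times E\to\ell^2$ be bounded and Borel. Almost surely, \eqref{RODE} has exactly one solution through every $(s,x)\in[0,1]\times\ell^2$, and all the maps $\varphi_{s,t}$ are $C^\infty$-diffeomorphisms of $\ell^2$.
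\end{cor}

\begin{proof}
For each $k$, choose a summand with $H_j<\frac1{2k+2}$, let $Z$ be the sum of the others, and apply Theorem \ref{thm:flow} with $\alpha=0$. Intersect the countably many resulting events.
\end{proof}

\section{Exceptional Initial Points and Sharpness of the Threshold}\label{sec:counter}

In this section $\B=B=B^H$, and $H\in(0,1)$ is arbitrary. For $n\ge1$ put
\[
I_n=[2^{-n},2^{-n+1}),\qquad\delta_n=2^{-n^2},\qquad m_n=2^{n^2-n},\qquad\varrho_n=n^2\delta_n^H .
\]
Divide $I_n$ into $m_n$ intervals $J_{n,j}$ of length $\delta_n$. Relabel the coordinates of $E$ by the symbols
\[
o,\qquad p_n\quad(n\ge1),\qquad(n,j)\quad(n\ge1,\ 1\le j\le m_n).
\]
Define the phase
\[
\vartheta(t,x)=\frac{x^{p_{n+1}}+x^{n,j}}{\varrho_n},\qquad t\in J_{n,j},\quad x\in E .
\]
The next lemma shows that the averages of $\cos\vartheta$ along the noise can be prescribed by a shift in $\ell^2$.

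\begin{lem}\label{lem:bias}
Let $\max(0,\frac12-H)<\kappa<\frac12$. Almost surely, the following holds for all sufficiently large $n_0$. For any numbers $\beta_n$ with $|\beta_n|\le2^{-n-3}\delta_n^\kappa$, $n\ge n_0$, there is $x\in\ell^2$, supported on the coordinates $(n,j)$ with $n\ge n_0$, such that
\[
\int_{I_n}\cos\vartheta(t,B_t+x)\,dt=\beta_n\qquad\text{for all }n\ge n_0 .
\]
\end{lem}

\begin{proof}
Fix $n$, let $t_j$ be the left endpoint of $J_{n,j}$, and put
\[
\zeta_j=\frac1{\delta_n}\int_{J_{n,j}}e^{i\vartheta(t,B_t)}dt,\qquad\chi_j=e^{i\vartheta(t_j,B_{t_j})}.
\]
Write $\langle\cdot\rangle$ for the average over $1\le j\le m_n$.

Conditionally on the coordinate $B^{p_{n+1}}$, the pairs $(\zeta_j,\chi_j)$ are independent. The conditional means of $\zeta_j$ and $\chi_j^2$ have modulus at most $\exp(-2^{-2nH}/(2\varrho_n^2))$, which is at most $m_n^{-1/2}$ for large $n$. Hence
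\[
\EE|\langle\zeta\rangle|^2\le\frac2{m_n},\qquad\EE|\langle\chi^2\rangle|^2\le\frac2{m_n}.
\]
Also, $\EE\langle|\zeta-\chi|\rangle\le\sqrt2\,\delta_n^H/\varrho_n=\sqrt2\,n^{-2}$. Since $\kappa<\frac12$, Markov's inequality and the Borel--Cantelli lemma show that almost surely, for all large $n$,
\[
|\langle\zeta\rangle|\le\frac{\delta_n^\kappa}{16},\qquad|\langle\chi^2\rangle|\le\frac14,\qquad\langle|\zeta-\chi|\rangle\le\frac1{16}.
\]
As $(\Im\chi_j)^2=\frac12(1-\Re\chi_j^2)$, the last two bounds give $\langle(\Im\zeta)^2\rangle\ge\frac38-\frac18=\frac14$.

For $|a|\le\delta_n^\kappa$ set $x^{n,j}=-a\varrho_n\Im\zeta_j$. Then
\[
F(a):=2^n\int_{I_n}\cos\vartheta(t,B_t+x)\,dt=\big\langle\Re\big(e^{-ia\Im\zeta}\zeta\big)\big\rangle .
\]
The inequality $|e^{iy}-1-iy|\le y^2/2$ yields
\[
\big|F(a)-a\langle(\Im\zeta)^2\rangle\big|\le\frac{\delta_n^\kappa}{16}+\frac{a^2}2\le\frac{\delta_n^\kappa}8
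\]
for large $n$. So $F(\delta_n^\kappa)\ge\delta_n^\kappa/8$ and $F(-\delta_n^\kappa)\le-\delta_n^\kappa/8$. By continuity, $F(a)=2^n\beta_n$ for some $|a|\le\delta_n^\kappa$.

Different values of $n$ use different coordinates of $x$. Finally,
\[
\sum_j|x^{n,j}|^2\le m_n\varrho_n^2\delta_n^{2\kappa}\le n^4\delta_n^{2H+2\kappa-1},
\]
which is summable in $n$ because $\kappa>\frac12-H$.
\end{proof}

\begin{thm}\label{thm:counter}
Let $H\in(0,1)$, $\alpha\in[0,1)$ and $\B=B^H$.

\emph{(i)} If $\alpha+\frac1{2H}<2$, there is $b\in\C^\alpha$ such that, almost surely, \eqref{SDE} has two distinct solutions for some $x\in\ell^2$.

\emph{(ii)} If $\alpha+\frac1{2H}<k+1$ for an integer $k\ge1$, there is $b\in\C^\alpha$ for which \eqref{SDE} is uniquely solvable for every $x\in\ell^2$, but almost surely $\varphi_{0,1}$ fails to be $k$ times differentiable at some point of $\ell^2$.
\end{thm}

\begin{proof}
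In case (i) put $k=1$. The hypothesis says that $\frac12-H<(k-\alpha)H$. So we may choose $\kappa$ as in Lemma \ref{lem:bias} with $\kappa<(k-\alpha)H$. Since $2^n$ and $\varrho_{n-1}/\varrho_n$ are of order $\delta_n^{o(1)}$, every sequence $\beta_n=\delta_n^{(k-\alpha)H+o(1)}$ is admissible in that lemma for large $n$.

The drifts below are set to zero at $t=0$ and $t=1$. They belong to $\C^\alpha$, because $(\varrho_n)$ is bounded and $\varrho_n^\alpha\min(2,\sqrt2\,|z|/\varrho_n)\le2|z|^\alpha$.

(i) Define
\[
b(t,x)=\varrho_n^\alpha\sin\vartheta(t,x)\,e_{p_n},\qquad t\in I_n .
\]
Take $x$ and $n_0\ge2$ from Lemma \ref{lem:bias}, with $\beta_n=\frac\pi2\varrho_{n-1}\varrho_n^{-\alpha}$. We define two paths $\psi^\pm$. In the coordinates $o$ and $(n,j)$ they are constant and equal to $x$. For $n\ge n_0$ let
\[
\psi^{\pm,p_n}_t=\pm\varrho_n^\alpha\int_{I_n\cap[0,t]}\cos\vartheta(r,B_r+x)\,dr .
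\]
After the interval $I_n$, this coordinate equals $\pm\frac\pi2\varrho_{n-1}$. Since $I_{n+1}$ precedes $I_n$, we have $\psi_t^{\pm,p_{n+1}}=\pm\frac\pi2\varrho_n$ for $t\in I_n$. Therefore
\[
\sin\vartheta(t,B_t+\psi^\pm_t)=\sin\Big(\vartheta(t,B_t+x)\pm\frac\pi2\Big)=\pm\cos\vartheta(t,B_t+x),\qquad t\in I_n .
\]
So \eqref{RODE} holds in all coordinates $p_n$ with $n\ge n_0$. The remaining coordinates $p_{n_0-1},\dots,p_1$ are obtained in this order by integrating the equation. Thus $\psi^+$ and $\psi^-$ are two distinct solutions through $(0,x)$.

(ii) Define
\[
b(t,x)=\varrho_n^\alpha\cos\Big(\vartheta(t,x)-\frac{k\pi}2\Big)e_o,\qquad t\in I_n .
\]
Only the coordinate $o$ has a drift, and $b$ does not depend on that coordinate. So the solution is unique, and
\[
\varphi^o_{0,1}(x)=x^o+\sum_{n\ge1}\varrho_n^\alpha\int_{I_n}\cos\Big(\vartheta(t,B_t+x)-\frac{k\pi}2\Big)dt .
\]
Take $x$ from Lemma \ref{lem:bias}, with $\beta_n=n\varrho_n^{k-\alpha}$. For $n\ge n_0$, the $k$-th derivative of $\varphi^o_{0,1}$ at $x$ in the unit direction $e_{p_{n+1}}$ equals $\varrho_n^{\alpha-k}\beta_n=n$. These numbers are unbounded, so no $k$-th Fr\'echet derivative exists at $x$.
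\end{proof}

For $H\ge\frac12$, part (i) applies to every $\alpha<1$. For $\frac14<H<\frac12$, Theorems \ref{thm:fixed} and \ref{thm:counter}(i) apply to the same drift: each fixed initial point almost surely has one solution, while almost surely some initial point has two. Part (ii) shows that no single Hurst parameter can replace the superposition in Corollary \ref{cor:smooth}.

\begin{rem}
The counterexamples can be made autonomous. The Borel function
\[
\mathsf t(x)=\min\Big\{1,\Big(\limsup_{n\to\infty}\frac1n\sum_{i\le n}(x^i)^2\Big)^{1/(2H)}\Big\}
\]
is invariant under shifts by $\ell^2$. By the law of large numbers and Fubini's theorem, almost surely $\mathsf t(B_t)=t$ for a.e.\ $t$. Hence $x\mapsto b(\mathsf t(x),x)$ belongs to $\C^\alpha$ and has the same solutions from $\ell^2$ as $b$.
\end{rem}

\begin{rem}\label{rem:necessary}
Neither of the two restrictions to $\ell^2$ can be dropped, whether the noise is $B^H$ or \eqref{sum}.

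First let $z\in E\setminus\ell^2$. Choose $N_n$ with $S_n=\sum_{i\le N_n}(z^i)^2\ge2^n$, and put $\Lambda(x)=\limsup_nS_n^{-1}\sum_{i\le N_n}z^ix^i$. Almost surely, $\Lambda(\B_t+cz)=c$ for a.e.\ $t$ and all $c\in\R$. So for $b=z1_{\{\Lambda>0\}}$, both $\B_t$ and $\B_t+tz$ are solutions from $0$.

Second, an arbitrary point of $E$ can encode a whole coordinate of the noise. Let $c:C([0,1];\R)\to[0,1]$ be a Borel injection, with a Borel left inverse $c^{-1}$ defined on $[-\infty,\infty]$. Let $b(t,y)=e_1$ if $y^1>c^{-1}(\limsup_iy^i/i)_t$, and $b(t,y)=0$ otherwise. Start from $x^1=0$ and $x^i=i\,c(\B^1)$ for $i\ge2$. Almost surely, both $x+\B_t$ and $x+\B_t+te_1$ are solutions.
\end{rem}

\appendix

\section{Proofs of the Gaussian Lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
For $y\in\ell^2$, the law $\mu_y$ of $g+y$ has the density $\mathcal E_y(g)=\exp(\langle y,g\rangle-|y|^2/2)$ with respect to $\mu$. Here $\langle y,g\rangle$ is the usual measurable linear functional.

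(a) In $L^2(\mu)$ we have the chaos expansion $\mathcal E_y=\sum_jI_j(y^{\otimes j})/j!$. The symmetric multilinear map $(y_1,\dots,y_j)\mapsto I_j(y_1\otimes\dots\otimes y_j)\in L^2(\mu)$ has norm at most $\sqrt{j!}$. Therefore
\[
\Psi(z+y)=\sum_{j\ge0}\frac1{j!}\int\Phi(g+z)\,I_j(y^{\otimes j})(g)\,\mu(dg)
\]
is an everywhere convergent power series in $y$. The bound follows from the Cauchy--Schwarz inequality.

(b) Inequality \eqref{CS} follows from $\int\mathcal E_z^2d\mu=e^{|z|^2}$. By Jensen's inequality,
\[
\int(\phi-\log\mathcal E_z)\,d\mu_z\le\log\int e^\phi\mathcal E_z^{-1}d\mu_z=\log\int e^\phi d\mu .
\]
Since $\int\log\mathcal E_z\,d\mu_z=|z|^2/2$, this is \eqref{entropy}.

(c) Let $|v|=1$ and $\xi=\langle v,g\rangle$. Since $g-\xi v$ is independent of $\xi$, the derivative of $P_uf(t,\cdot)$ at $x$ in the direction $v$ equals
\[
u^{-1/2}\int\Big(f(t,x+\sqrt u\,g)-f\big(t,x+\sqrt u\,(g-\xi v)\big)\Big)\,\xi\,\mu(dg).
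\]
Its norm is at most $\|f\|_{\C^\alpha}u^{(\alpha-1)/2}\int|\xi|^{1+\alpha}d\mu$, and the last integral is at most one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:aux}]
Let $(\Lambda_a)$ be the Faber--Schauder system. It consists of the functions $1$ and $t$, and of the tent functions $\Lambda_{l,j}$ of height one on $[j2^{-l},(j+1)2^{-l}]$, for $l\ge0$ and $0\le j<2^l$. Put $\eta=\frac12(\gamma-\frac12)$. Give the first two functions the weight $w_a=c$, and give $\Lambda_{l,j}$ the weight $w_{l,j}=c2^{-l\eta}$. Choose $c>0$ so small that $\nu=\sum_aw_a^2\Lambda_a^2\le1$.

After relabelling coordinates, write $g=(g_a)$ with independent $g_a\in E$ of law $\mu$, and set
\[
N_t(g)=\sum_aw_a\Lambda_a(t)\,g_a .
\]
For $\mu$-a.e.\ $g$ and each coordinate $i$, we have $\max_j|g^i_{l,j}|=O(\sqrt l)$. So every coordinate of the series converges uniformly. On the exceptional set put $N=0$. Clearly $N_t$ has the stated law.

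A path $h\in\X^\gamma$ has the uniformly convergent expansion $h=\sum_ah_a\Lambda_a$. Its first two coefficients are $h_0$ and $h_1-h_0$, and the others satisfy $|h_{l,j}|\le2^{-l\gamma}[h]_\gamma$. Put $\hat h=(h_a/w_a)_a$. Then $N(g+\hat h)=N(g)+h$ for $\mu$-a.e.\ $g$, and
\[
|\hat h|^2\le C\|h\|_\gamma^2\Big(1+\sum_{l\ge0}2^{l(1+2\eta-2\gamma)}\Big)\le C\|h\|_\gamma^2 .\qedhere
\]
\end{proof}

\end{document}
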